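\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Def}[Prop]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}\newcommand{\lf}{\mathfrak l}\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}\newcommand{\cc}{\mathfrak c}\newcommand{\h}{\mathfrak h}
\newcommand{\Fc}{\mathcal F}\newcommand{\Pc}{\mathcal P}\newcommand{\Sc}{\mathcal S}
\newcommand{\Rc}{\mathcal R}\newcommand{\Tc}{\mathcal T}\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}\newcommand{\Xc}{\mathcal X}
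\newcommand{\GL}{\operatorname{GL}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}\newcommand{\RG}{\operatorname{R}\Gamma}
\newcommand{\sym}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Galois lattices in Hida families\\[0.5em]
\large The representation attached to a Hida family need not have values in $\GL_2(\I)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer in the negative the question of whether the Galois representation attached to a Hida family always has a free lattice over its normal coefficient ring $\I$. For all primes $p\geq7$ and all $n\geq2$, we construct infinitely many primitive families for which $\I$ has class group $\Z/n\Z$ and for which a free lattice can exist only over extensions of degree divisible by $n$. If $n\geq3$, then $\I$ is not Gorenstein. On half of the cyclotomic branches, the characteristic ideal of the two-variable Selmer group of these families is not principal, whatever the lattice, so that no $p$-adic $L$-function defined over $\I$ satisfies the main conjecture. We also note that every Hida family acquires a free lattice over some finite extension.
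\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $p\geq7$ is a prime. The Galois representation of a Hida family is constructed over a field of fractions, and most of its arithmetic applications begin by supposing that it can be written with matrices over the coefficient ring itself. We show that this supposition can fail. The obstruction is a divisor class, whose order can be any integer $n\geq2$, and the same class prevents the two-variable Iwasawa main conjecture from holding in its usual form.

\subsection{Stable lattices}
Let $\Lambda=\Z_p[[X]]$ be the Iwasawa algebra of weights and let $\h(N)$ be the ordinary cuspidal Hecke algebra of tame level $N$, which is finite and free over $\Lambda$. A Hida family $\Fc$ is an irreducible component of $\Spec\h(N)$. Its coefficient ring $\I$ is the normalization of the corresponding quotient of $\h(N)$, a complete normal local domain of dimension 2. Put $K=\Frac(\I)$. In \cite{Hida}, H.~Hida attached to $\Fc$ an irreducible representation
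\[
\rho_{\Fc}:G_{\Q}\longrightarrow\GL_2(K)
\]
which admits a stable lattice, meaning a finitely generated $G_\Q$-stable $\I$-submodule of $K^2$ spanning it over $K$. His construction leaves open whether some stable lattice is free, or equivalently whether $\rho_\Fc$ is conjugate to a representation into $\GL_2(\I)$.

A free lattice is known to exist when $\rho_\Fc$ is residually irreducible (\cite{MW,Wiles}) and when $\I$ is factorial (see \cite[Section 1.6]{BC}). In the residually reducible case, D.~Yan has studied the set of free lattices over a factorial ring and its bearing on the main conjecture, answering a question of T.~Ochiai (\cite{Yan1,Yan2}). To our knowledge, neither a general existence theorem nor a family without a free lattice was known.

The question matters in Iwasawa theory. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$. In the framework of R.~Greenberg (\cite{Greenberg}, see also \cite{Ochiai}), the main conjecture for $\Fc$ asserts that the characteristic ideal of a Selmer group over $\I[[\Gamma]]$ is generated by a two-variable $p$-adic $L$-function. The construction of this function by K.~Kitagawa (\cite{Kitagawa}) in turn uses a basis of an eigenspace of complex conjugation in a module of modular symbols.

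\subsection{Statement of results}
\subsubsection{Families without free lattices}
If $T$ is a stable lattice, its eigenspaces $T^\pm$ under complex conjugation are torsion-free of rank 1. We write $[T^\pm]$ for the classes of their reflexive hulls in the divisor class group $\Cl(\I)$.

\begin{Theo}\label{TheoLattice}
Let $p\geq7$ and $n\geq2$. For infinitely many squarefree integers $N$ prime to $p$, there exists a primitive Hida family $\Fc$ of tame level $N$ with the following properties.
\begin{enumerate}
\item The map $\h(N)\to\I$ is onto, $\I$ is free of rank $n$ over $\Lambda$, and its graded ring for the maximal ideal is
\[
\gr\I\simeq\bigoplus_{m\geq0}H^0(\PP^1_{\F_p},\mathcal O(nm)).
\]
The group $\Cl(\I)$ is cyclic of order $n$. If $n\geq3$, the ring $\I$ is not Gorenstein.
\item For every stable lattice $T$, the class $[T^-]-[T^+]$ generates $\Cl(\I)$. In particular, no stable lattice is free.
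\item If $\I'\supset\I$ is a domain finite over $\I$ and $\rho_\Fc$ is conjugate to a representation into $\GL_2(\I')$, then $n$ divides $[\Frac(\I'):K]$.
\end{enumerate}
\end{Theo}

Some finite extension always suffices, for any Hida family (proposition \ref{PropExtension}). By the third assertion, its degree cannot be bounded in terms of $p$.

\subsubsection{Failure of the main conjecture over $\I$}
To a stable lattice $T$ and a class $i$ modulo $p-1$ is attached a finitely generated $\I[[\Gamma]]$-module $\Xc(T,i)$, the Pontryagin dual of Greenberg's Selmer group on the $i$-th branch (definition \ref{DefSelmer}).

\begin{Theo}\label{TheoSelmer}
Let $\Fc$ be one of the families constructed for theorem \ref{TheoLattice}. For every stable lattice $T$ and every even $i$, the module $\Xc(T,i)$ is torsion and its characteristic ideal has order exactly $n$ in $\Cl(\I[[\Gamma]])$. Hence its divisor is not the divisor of any element of $\Frac(\I[[\Gamma]])$.
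\end{Theo}

Our families are residually reducible, so theorem \ref{TheoSelmer} does not conflict with results on the main conjecture which assume residual irreducibility or a factorial coefficient ring. Their levels are found by a density argument, and we give no numerical example.

\paragraph{The construction}
We deform $\omega^{k-1}\oplus1$, imposing a Steinberg condition at $n+1$ primes congruent to $-1$ modulo $p$. The monodromy is upper triangular at one of these primes and lower triangular at the others. The deformation ring then has two upper triangular variables $b_0,b_1$, has $n$ lower triangular variables $c_j$, and has one equation for each prime. The traces generate the subring in the products $b_ac_j$, which is thus a section of the cone over $\PP^1\times\PP^{n-1}$. The linear terms of the equations are triple symbols of R\'edei type, and we choose the primes so that they cut out a rational normal curve. At classical points, purity forbids the monodromy to vanish, and this identifies the level.

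Several ingredients are borrowed. The use of complex conjugation to split a representation comes from \cite{Wiles,SW}, and the description of the ring of traces as a ring of torus invariants from \cite{BC,WE}. The idea of shaping a deformation ring through the choice of Steinberg primes is due to R.~Ramakrishna and C.~Khare (see \cite{KR}, and \cite{HR} for reducible representations). The symbol of a prime with itself is not controlled by the Chebotarev theorem, and we get around this by adapting a density argument of \cite{KLR}.

\paragraph{Relation with \cite{WWE}}
P.~Wake and C.~Wang-Erickson have exhibited Eisenstein Hecke algebras of weight 2 and squarefree level which are not Gorenstein, and pseudodeformations which do not arise from representations. Those rings have dimension 1, so both phenomena disappear on passing to the normalization. In theorem \ref{TheoLattice} they occur on a single component which is already normal.

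\paragraph{Notations}
We denote by $\epsilon$ the cyclotomic character, by $\omega$ both its reduction and the Teichm\"uller lift of the latter, and by $\iota\in G_\Q$ a complex conjugation. We identify $\F_p(\omega)$ with $\mu_p$, and $\Lambda$ with $\Z_p[[1+p\Z_p]]$ through $[1+p]=1+X$. The $\Lambda$-algebra structure of $\h(N)$ is normalized so that weight $\kappa$ lies above $P_\kappa=(1+X-(1+p)^{\kappa-1})$. If $\Sigma$ is a finite set of primes, $G_\Sigma$ is the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{p,\infty\}$. We write $D_v$, $I_v$ and $\sigma_v$ for a decomposition group, its inertia group and a lift of the arithmetic Frobenius at $v$.

\section{Triple symbols}
\subsection{Galois cohomology}
\begin{Lem}\label{LemK}
There is an even integer $k$ with $4\leq k\leq p-3$ such that $p$ divides neither of the Bernoulli numbers $B_k$ and $B_{p+1-k}$.
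\end{Lem}
\begin{proof}
The relative class number of $\Q(\mu_p)$ is $h^-=2p\prod_{\theta\text{ odd}}(-B_{1,\theta}/2)$, and each even $j\in[2,p-3]$ with $p\mid B_j$ contributes a factor $p$ to it (\cite[Chapters 4 and 5]{Washington}). If the lemma fails, then $h^-\geq p^{(p-5)/4}$. By Parseval's formula, the mean of $|B_{1,\theta}/2|^2$ over odd $\theta$ is less than $p/24$, whence the classical bound $h^-<2p(p/24)^{(p-1)/4}$. Together these give $24^{(p-1)/4}<2p^2$, which is false for $p\geq7$.
\end{proof}

Fix such a $k$ and put $\chi=\omega^{k-1}$. The characters $\chi^{\pm1}$ are odd and distinct from $\omega$. By Herbrand's theorem, $H^1(G_\Q,\chi^{\pm1})$ contains no non-zero everywhere unramified class.

Let $q\equiv-1\bmod p$ be a prime and let $\theta$ be a power of $\omega$. Then $H^1(D_q,\theta)$ has dimension 1. If $\theta$ is even, then $\theta|D_q$ is trivial and all classes are unramified. If $\theta$ is odd, then $\theta|D_q=\omega$ and the only unramified class is zero.

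\begin{Lem}\label{LemCoh}
Let $\Sigma$ be a finite set of primes congruent to $-1$ modulo $p$.
\begin{enumerate}
\item $H^1(G_\Sigma,\F_p)$ is spanned by a character $\lambda$ ramified at $p$, and $H^2(G_\Sigma,\F_p)=0$.
\item $H^j(G_\Sigma,\chi^{\pm1}\omega)=0$ for all $j$.
\item $H^1(G_\Sigma,\chi)$ has dimension $1+|\Sigma|$.
\item The classes of $H^1(G_\Sigma,\chi^{-1})$ trivial on $D_p$ map isomorphically onto $\bigoplus_{q\in\Sigma}H^1(D_q,\chi^{-1})$.
\end{enumerate}
\end{Lem}
\begin{proof}
For an even character, $H^1$ does not depend on $\Sigma$ and the Euler characteristic is zero. This gives 1. Let $\theta=\chi^{\pm1}$. All the $H^0$ terms in the Greenberg--Wiles formula for $\theta$ vanish, so for local conditions $(\mathcal L_v)_{v\in\Sigma\cup\{p\}}$ it reads
\[
\dim H^1_{\mathcal L}(G_\Sigma,\theta)-\dim H^1_{\mathcal L^\perp}(G_\Sigma,\theta^{-1}\omega)=\sum_v\dim\mathcal L_v.
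\]
Taking $\Sigma=\emptyset$ and $\mathcal L_p=0$ gives $H^1(G_\emptyset,\theta^{-1}\omega)=0$, hence 2. Since $H^1(D_p,\theta)$ has dimension 1, the formula now gives 3 and the equality of dimensions in 4. The map in 4 is injective because its kernel consists of unramified classes.
\end{proof}

\subsection{Definition and reciprocity}
Fix a prime $\ell\equiv-(1+p)\bmod p^2$ and a prime $\lf$ above it in $F=\Q(\mu_p)^+$. Let $\Pc$ be the set of primes $\q$ of $F$ whose residue characteristic $q$ is distinct from $\ell$ and congruent to $-(1+p)$ modulo $p^2$. For each $\q\in\Pc\cup\{\lf\}$, fix $\sigma_\q\in D_\q\subset G_F$. As $q$ splits completely in $F$, the group $D_\q$ is also a decomposition group at $q$ in $G_\Q$. Densities are natural densities relative to $\Pc$.

A class with values in an odd character has a unique cocycle vanishing at $\iota$, with which we identify it. Put
\[
B=H^1(G_{\{\ell\}},\chi),\qquad V=\Hom(B,\F_p).
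\]
Both spaces have dimension 2. Let $\kappa_r$ be the Kummer class of a prime $r$. For $\q\in\Pc$, lemma \ref{LemCoh} provides a unique $\gamma_\q\in H^1(G_{\{q\}},\chi^{-1})$ which is trivial on $D_p$ and has the same class as $\kappa_q$ on $D_\q$.

For $\beta\in B$, let $E_\beta$ and $E'_\beta$ be the representations
\[
E_\beta=\mat{\chi}{\beta}{0}{1}\otimes\chi^{-1},\qquad
E'_\beta=\mat{\chi}{\beta}{0}{1}\otimes\omega.
\]
The determinant is an equivariant pairing $E_\beta\times E'_\beta\to\mu_p$. The vanishing of $H^2$ in lemma \ref{LemCoh} shows that $\gamma_\q$ lifts to a cocycle $(u_{\beta,\q},\gamma_\q)$ of $G_{\{\ell,q\}}$ in $E_\beta$. Likewise, for $r\equiv-1\bmod p$, the cocycle $\kappa_r$ lifts to a cocycle $(w_{\beta,r},\kappa_r)$ of $G_{\{\ell,r\}}$ in $E'_\beta$. Explicitly,
\begin{align}
u_{\beta,\q}(gh)&=u_{\beta,\q}(g)+u_{\beta,\q}(h)+\chi^{-1}(g)\beta(g)\gamma_\q(h),\label{EqU}\\
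w_{\beta,r}(gh)&=w_{\beta,r}(g)+\chi\omega(g)w_{\beta,r}(h)+\omega(g)\beta(g)\kappa_r(h).\label{EqW}
\end{align}
On $D_p$ we have $\gamma_\q=t(\chi^{-1}-1)$ for a unique $t\in\F_p$, and $u_{\beta,\q}-t\chi^{-1}\beta$ is a homomorphism on $D_p$. Adding a multiple of $\lambda$, we normalize $u_{\beta,\q}$ so that this homomorphism is unramified. Then $u_{\beta,\q}$ is unique, hence linear in $\beta$. We choose $w_{\beta,r}$ linear in $\beta$ as well.

\begin{Def}
For $\rr\in\Pc\cup\{\lf\}$ and $\q\in\Pc$, the symbol $\sym\rr\q\in V$ is the linear form $\beta\mapsto u_{\beta,\q}(\sigma_\rr^2)$.
\end{Def}

If $\omega(\sigma)=-1$, then $\sigma^2$ acts trivially on $E_\beta$ and $E'_\beta$. Hence coboundaries vanish at $\sigma^2$. Moreover, the value of any cocycle at $\sigma^2$ is fixed by $\sigma$, so it lies on the first coordinate axis.

\begin{Prop}\label{PropRec}
If the residue characteristics $r$ and $q$ of $\rr$ and $\q$ are distinct, then
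\[
\sym\rr\q(\beta)=-w_{\beta,r}(\sigma_\q^2).
\]
\end{Prop}
\begin{proof}
Let $x$ and $\xi$ be the classes of $(u_{\beta,\q},\gamma_\q)$ and $(w_{\beta,r},\kappa_r)$. The local invariants of $x\cup\xi$ sum to zero, and they vanish outside $\{p,\ell,r,q\}$. Recall that if $\phi:D_v\to\F_p$ is an unramified homomorphism, the invariant of $\phi\cup\kappa_r$ is $\phi(\sigma_v)\operatorname{ord}_v(r)$, up to a universal sign.

At $v\in\{p,\ell,r\}$, the class $x$ comes from an unramified $\phi_v\in H^1(D_v,\F_p)$. At $p$ this is our normalization. At $\ell$ and $r$ it holds because $\gamma_\q$ is unramified, hence locally trivial. There $x\cup\xi=\phi_v\cup\kappa_r$, so these places contribute $\phi_r(\sigma_\rr)=u_{\beta,\q}(\sigma_\rr^2)/2$ in total.

At $q$ the class $\kappa_r$ is locally trivial, so $\xi$ comes from an unramified $\phi\in H^1(D_\q,\chi\omega)$. Then $x\cup\xi=-\gamma_\q\cup\phi=\phi\cup\kappa_q$, which contributes $\phi(\sigma_\q)=w_{\beta,r}(\sigma_\q^2)/2$.
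\end{proof}

\subsection{Primes with prescribed symbols}
\begin{Prop}\label{PropEqui}
Let $\q_1,\dots,\q_m\in\Pc$ have distinct residue characteristics, where $m\geq0$. As $\q$ ranges over $\Pc$, the element
\[
\big(\sym\lf\q,\ (\sym{\q_i}\q)_i,\ (\sym\q{\q_i})_i\big)
\]
is equidistributed in $V^{2m+1}$.
\end{Prop}
\begin{proof}
Let $\Phi:G_F\to V^{2m+1}$ have coordinates $-w_{\bullet,\ell}$, $-w_{\bullet,q_i}$ and $u_{\bullet,\q_i}$. By proposition \ref{PropRec}, the element considered is $\Phi(\sigma_\q^2)$ for almost all $\q$. Let $Z$ be the set of $\sigma\in G_F$ with $\epsilon(\sigma)\equiv-(1+p)\bmod p^2$. On $Z$, the function $\Phi(\sigma^2)$ is locally constant. It is invariant under conjugation because $G_F$ acts trivially on the first axes of $E_\beta$ and $E_\beta'$. By the Chebotarev theorem, it is enough to show that it is equidistributed for the Haar measure on $Z$.

Let $H\subset G_{\Q(\mu_{p^2})}$ be the open normal subgroup on which all $\beta\in B$ and all the $\gamma_{\q_i}$, $\kappa_\ell$ and $\kappa_{q_i}$ vanish. By \eqref{EqU} and \eqref{EqW}, we have $\Phi(gh)=\Phi(hg)=\Phi(g)+\Phi(h)$ for $g\in G_F$ and $h\in H$. Therefore
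\[
\Phi((\sigma h)^2)=\Phi(\sigma^2)+2\Phi(h),
\]
and it remains to see that the homomorphism $\Phi|H$ is onto.

Let $\beta_0,\beta_1$ be a basis of $B$. The restrictions of $\beta_0,\beta_1,\gamma_{\q_i},\kappa_\ell,\kappa_{q_i}$ to $G_{\Q(\mu_p)}$ are linearly independent homomorphisms. Indeed, restriction is injective on $H^1$, we have $\omega\neq\chi^{\pm1}$, the Kummer classes are independent, and $\gamma_{\q_i}$ is the only one of the remaining classes which ramifies at $q_i$. If $g,g'\in G_{\Q(\mu_p)}$, their commutator lies in $H$, and the coordinates of its image under $\Phi$ are, up to sign, the values at $(g,g')$ of the alternating forms
\[
\beta_a\wedge\kappa_\ell,\qquad\beta_a\wedge\kappa_{q_i},\qquad\beta_a\wedge\gamma_{\q_i}.
\]
These forms are linearly independent, so the images of the commutators span $V^{2m+1}$.
\end{proof}

Proposition \ref{PropEqui} says nothing about $\sym\q\q$. We can nevertheless make these diagonal symbols equal to each other while prescribing all the others.

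\begin{Prop}\label{PropPrimes}
Let $d'\in V$. There exists $d\in V$ with the following property. For every $n\times n$ matrix $(m_{ij})$ over $V$ whose diagonal entries equal $d$, there exist $\q_1,\dots,\q_n\in\Pc$, of distinct and arbitrarily large residue characteristics, such that
\[
\sym\lf{\q_j}=d',\qquad\sym{\q_i}{\q_j}=m_{ij}\qquad(1\leq i,j\leq n).
\]
\end{Prop}
\begin{proof}
The primes with $\sym\lf\q=d'$ have positive density. Choose $d$ so that the set $\Sc$ of those among them with $\sym\q\q=d$ has positive upper density.

For $\rr\in\Pc$ and $e,e'\in V$, let $C(\rr,e,e')$ be the set of $\q$ with $q\neq r$, $\sym\rr\q=e$ and $\sym\q\rr=e'$. Fix $e,e'$ and a set $\Sc'$ of positive upper density. We claim that $\Sc'\cap C(\rr,e,e')$ has positive upper density for all but finitely many $\rr$. Otherwise, for every $m$ there are $m$ exceptions of distinct residue characteristics. Up to a set of density zero, $\Sc'$ avoids the $m$ corresponding sets. By proposition \ref{PropEqui}, its upper density is then at most $(1-p^{-4})^m$, which is absurd for large $m$.

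Start with $\Sc_1=\dots=\Sc_n=\Sc$. By the claim, there is an arbitrarily large $\q_1\in\Sc_1$ such that $\Sc_j\cap C(\q_1,m_{1j},m_{j1})$ has positive upper density for all $j>1$. Replace $\Sc_j$ by this intersection, choose $\q_2\in\Sc_2$ in the same way, and continue.
\end{proof}

\section{Steinberg deformation rings}
\subsection{The choice of the level}\label{SubLevel}
Fix $n\geq2$, a non-zero $d'\in V$, and $d$ as in proposition \ref{PropPrimes}. Let $c_1,\dots,c_n$ be indeterminates. Put $t_1=2$ if $p\mid n-1$ and $t_1=1$ otherwise, and put $t_j=1$ for $j>1$. Given a basis $b_0,b_1$ of $V$, define bilinear forms in the $b_a$ and the $c_j$ by
\begin{equation}\label{EqL}
\begin{gathered}
L_0=d'\sum_{j=1}^nc_j,\qquad L_n=d\sum_{j=1}^nc_j-b_0\sum_{j=1}^{n-1}t_jc_j,\\
L_j=L_n+t_j(b_0c_j-b_1c_{j+1})\qquad(1\leq j<n).
\end{gathered}
\end{equation}
For $1\leq j\leq n$, the coefficient of $c_j$ in $L_j$ is $d$.

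\begin{Lem}\label{LemBasis}
The basis $b_0,b_1$ can be chosen so that $L_0$ and $L_n$ have no common zero on $\PP^1(\bar\F_p)$ after the substitution $c_j=b_0^{j-1}b_1^{n-j}$.
\end{Lem}
\begin{proof}
Let $\beta^*$ span the kernel of $d'$. As $n+t_1-2\neq0$ in $\F_p$, there is $s\in\F_p^\times$ with $(n+t_1-2)s\neq nd(\beta^*)$. Choose a basis with $b_0(\beta^*)=b_1(\beta^*)=s$. Put $\Pi=\sum_jb_0^{j-1}b_1^{n-j}$. After substitution,
\[
L_0=d'\Pi,\qquad L_n=(d-b_0)\Pi+b_0^n-(t_1-1)b_0b_1^{n-1}.
\]
At $\beta^*$, the value of $L_n$ is $s^{n-1}\big(nd(\beta^*)-(n+t_1-2)s\big)\neq0$. At a zero of $\Pi$ we have $b_0^n=b_1^n\neq0$, so $L_n=b_1^{n-1}(b_1-(t_1-1)b_0)$. This could vanish only if $t_1=2$ and $b_0=b_1$. But then $\Pi=nb_1^{n-1}\neq0$, since $p\mid n-1$.
\end{proof}

Fix such a basis and let $\beta_0,\beta_1$ be the dual basis of $B$. Put $\q_0=\lf$. By proposition \ref{PropPrimes}, we may choose $\q_1,\dots,\q_n$ such that
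\begin{equation}\label{EqChoice}
L_i=\sum_{j=1}^n\sym{\q_i}{\q_j}c_j\qquad(0\leq i\leq n).
\end{equation}
Let $\Sigma=\{q_0,\dots,q_n\}$ and $N=q_0\cdots q_n$. Infinitely many $N$ arise in this way. We abbreviate $D_{\q_j}$ and $\sigma_{\q_j}$ to $D_j$ and $\sigma_j$.

\subsection{Generators and relations}
\subsubsection{The deformation problems}
Let $\Psi=\chi\cdot[\epsilon\omega^{-1}]:G_\Q\to\Lambda^\times$. Let $A$ be a complete local noetherian $\Lambda$-algebra with residue field $\F_p$, and let $\rho:G_\Sigma\to\GL_2(A)$ be a continuous lift of $\bar\rho=\operatorname{diag}(\chi,1)$. Then $\rho(\sigma_j)$ has eigenvalues $\alpha_j\equiv-1$ and $\delta_j\equiv1$, whose eigenlines lift the coordinate axes $\F_pe_1$ and $\F_pe_2$ respectively. Consider the following conditions.
\begin{enumerate}
\item[(i)] $\det\rho=\Psi$ and $\rho(\iota)=\operatorname{diag}(-1,1)$.
\item[(ii)] $D_p$ stabilizes a line lifting $\F_pe_1$ and acts on the quotient by an unramified character $\eta$.
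\item[(iii)] $D_0$ stabilizes a line lifting $\F_pe_1$, and $D_j$ stabilizes a line lifting $\F_pe_2$ for $j\geq1$.
\item[(iv)] $\alpha_0=q_0\delta_0$, and $\delta_j=q_j\alpha_j$ for $j\geq1$.
\end{enumerate}
Each line in (ii) and (iii) is necessarily an eigenline of a fixed element with residually distinct eigenvalues, so these conditions are closed. Let $P$ be the ring representing the lifts which satisfy (i)--(iii), and let $R$ be its quotient defined by (iv). Write $q_j=-(1+p)^{s_j}$ with $s_j\in1+p\Z_p$. As $\alpha_j\delta_j=-(1+X)^{s_j}$, we have $R=P/(y_0,\dots,y_n)$, where
\begin{equation}\label{EqY}
y_0=\Big(\frac{1+X}{1+p}\Big)^{s_0}-\delta_0^2,\qquad
y_j=\big((1+X)(1+p)\big)^{s_j}-\delta_j^2\quad(j\geq1).
\end{equation}

Let $M=\operatorname{ad}^0\bar\rho=\chi\oplus\F_p\oplus\chi^{-1}$. The tangent spaces of the local conditions defining $R$ are
\[
\mathcal L_p=H^1(D_p,\chi)\oplus H^1_{\mathrm{ur}}(D_p,\F_p),\qquad
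\mathcal L_{q_0}=H^1(D_0,\chi),\qquad
\mathcal L_{q_j}=H^1(D_j,\chi^{-1})\quad(j\geq1).
\]
For $P$, one adds $H^1(D_j,\F_p)$ to $\mathcal L_{q_j}$ for all $j\geq0$. Every class in $H^1(G_\Sigma,M)$ has a unique cocycle vanishing at $\iota$. Lemma \ref{LemCoh} therefore shows that $P$ and $R$ have the same tangent space relative to $\Lambda$, with basis $\beta_0,\beta_1,\gamma_{\q_1},\dots,\gamma_{\q_n}$.

\subsubsection{A lift to second order}
Let $A_2=\F_p[b_0,b_1,c_1,\dots,c_n]/\big((b_0,b_1)^2+(c_1,\dots,c_n)^2\big)$. Put
\[
\beta=\sum_a\beta_ab_a,\qquad\gamma=\sum_j\gamma_{\q_j}c_j,\qquad u=\sum_{a,j}u_{\beta_a,\q_j}b_ac_j,\qquad
\rho_2=\mat{\chi(1+u)}{\beta}{\chi\gamma}{1-u+\beta\gamma}.
\]

\begin{Lem}\label{LemSecond}
The map $\rho_2$ is a lift satisfying \textup{(i)--(iii)}. The corresponding morphism $P\to A_2$ is bijective on tangent spaces and sends $y_j$ to $L_j$.
\end{Lem}
\begin{proof}
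By the cocycle relations and \eqref{EqU}, the matrices $\rho_2(gh)$ and $\rho_2(g)\rho_2(h)$ have the same first row and first column. As $\det\rho_2=\chi$, they are equal. Equation \eqref{EqU} also gives $u(\iota)=0$, whence (i).

If $\gamma=t(\chi^{-1}-1)$ on a subgroup, with $t$ linear in the $c_j$, then this subgroup acts on $e_1-te_2$ by the character $\chi(1+u-t\chi^{-1}\beta)$. This proves (ii), by the normalization of $u$, and it proves (iii) for $D_0$. For $j\geq1$ we have $\beta=t'(\chi-1)$ on $D_j$, with $t'$ linear in the $b_a$, and $D_j$ stabilizes the line spanned by $e_2-t'e_1$.

The statement on tangent spaces is clear. Finally, $\beta$ and $\gamma$ vanish at $\sigma_j^2$, so $\rho_2(\sigma_j^2)$ is diagonal and $\delta_j^2=1-u(\sigma_j^2)$. Thus $y_j$ maps to $u(\sigma_j^2)$, which is $L_j$ by \eqref{EqChoice}.
\end{proof}

\subsubsection{The presentation}
Lift each $b_a\in A_2$ to a $\Z$-linear combination of upper right entries of the universal lift over $P$, and each $c_j$ to a $\Z$-linear combination of lower left entries. This defines a surjection
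\[
S=\Lambda[[b_0,b_1,c_1,\dots,c_n]]\longrightarrow P
\]
which is bijective on tangent spaces. Give degree 1 to the $b_a$, degree $-1$ to the $c_j$ and degree 0 to $\Lambda$, so that $S=\prod_{e\in\Z}S_e$. The local ring $S_0$ is topologically generated over $\Lambda$ by the elements $z_{aj}=b_ac_j$. Let $\n$ be its maximal ideal.

\begin{Prop}\label{PropPres}
The diagonal, upper right and lower left entries of the universal lift lie in the images of $S_0$, $S_1$ and $S_{-1}$ respectively. The kernel $J$ of $S\to R$ is generated by elements $\tilde y_0,\dots,\tilde y_n$ of $S_0$ such that
\begin{equation}\label{EqInitial}
\tilde y_0\equiv X-p+L_0,\qquad\tilde y_j\equiv X+p+L_j\quad(j\geq1)\pmod{\n^2}.
\end{equation}
\end{Prop}
\begin{proof}
Let $U$ be an indeterminate. Conjugating the universal lift by $\operatorname{diag}(1+U,1)$ gives a morphism $\mu:P\to P[[U]]$ which multiplies the image of $S_e$ by $(1+U)^e$. The series $(1+U)^e$, for $e\in\Z$, are linearly independent over each artinian quotient of $P$. Hence an element $x$ with $\mu(x)=(1+U)^ex$ lies in the image of $S_e$. This gives the first assertion, and shows that $y_j$ has a lift $\tilde y_j\in S_0$.

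The lift $\operatorname{diag}(\Psi,1)$ defines a morphism $P\to\Lambda$ which kills the $b_a$ and the $c_j$ and sends $\delta_j$ to 1. By \eqref{EqY}, the constant term of $\tilde y_j$ is therefore congruent modulo $(p,X)^2$ to $X-p$ if $j=0$, and to $X+p$ otherwise. The coefficients of the $z_{aj}$ modulo $(p,X)$ are given by lemma \ref{LemSecond}. This proves \eqref{EqInitial}.

Let $\m_S$ be the maximal ideal of $S$ and put $W=J/\m_SJ$. As $S\to R$ is bijective on tangent spaces, $J\subset(p,X)+\m_S^2$. Hence $\m_SJ$ lies in the ideal $(p,X)\m_S+\m_S^3$, and so does $\n^2$. Modulo this ideal, the elements $p$, $X$ and $z_{aj}$ are linearly independent over $\F_p$. By \eqref{EqL} and \eqref{EqInitial}, the $\tilde y_j$ are then independent in $W$. It remains to show that $\dim W\leq n+1$, which we do by the usual obstruction argument (compare \cite{Bockle}).

The local conditions defining $R$ are formally smooth over $\Lambda$. At $p$, this follows from $H^2(D_p,\chi)=0$. At $q_j$, the two diagonal characters in (iii) are unramified because $q_j\not\equiv1\bmod p$. A local lift is thus conjugate to one in which $\sigma_j$ is diagonal, with entries in $\Lambda$ determined by (i) and (iv), and in which a generator of tame inertia is triangular unipotent. By (iv), the off-diagonal entry of the latter is subject to no relation.

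By lemma \ref{LemCoh}, the group $H^1(G_\Sigma,M^*(1))$ reduces to $H^1(G_\Sigma,\mu_p)$, which has basis $\kappa_p,\kappa_{q_0},\dots,\kappa_{q_n}$. No non-zero class in it is locally trivial on $\Sigma\cup\{p\}$, and the dual Selmer group is spanned by $\kappa_{q_0},\dots,\kappa_{q_n}$. By Poitou--Tate duality, $H^2(G_\Sigma,M)$ injects into $\bigoplus_vH^2(D_v,M)$, and the cokernel $Q$ of
\[
H^1(G_\Sigma,M)\longrightarrow\bigoplus_{v\in\Sigma\cup\{p\}}H^1(D_v,M)/\mathcal L_v
\]
has dimension $n+1$. The universal representation over $R$ therefore lifts to $S/\m_SJ$ with determinant $\Psi$. Comparing this lift with local lifts satisfying (ii)--(iv) gives an element $o\in Q\otimes W$.

Let $f$ be a linear form on $W$ which kills $o$, and let $R'=(S/\m_SJ)/\ker f$. Over $R'$, the lift can be modified by a global cocycle so as to satisfy (ii)--(iv), and then conjugated so as to satisfy (i). Hence $R'\to R$ has a section. This section is bijective on tangent spaces, hence onto, so $R'=R$ and $f=0$. The dual of $W$ thus embeds in $Q$.
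\end{proof}

\subsection{The subring of degree zero}
Put $\I=S_0/(\tilde y_0,\dots,\tilde y_n)$ and let $\m$ be its maximal ideal. By proposition \ref{PropPres}, $\I$ is a subring of $R$, and a direct summand of it as an $\I$-module. Let $\bb$ be the ideal $(z_{01},z_{11})$ of $\I$.

\begin{Prop}\label{PropRing}
The ring $\I$ is a normal domain, free of rank $n$ over $\Lambda$, with graded ring as in theorem \ref{TheoLattice}. It is Gorenstein only if $n=2$. The $z_{aj}$ generate $\m$, and $\Cl(\I)$ is cyclic of order $n$, generated by $[\bb]$.
\end{Prop}
\begin{proof}
The ring $\gr S_0$ is a polynomial ring in the initial forms of $p$ and $X$ over the quotient of $\F_p[z_{aj}]$ by the $2\times2$ minors of $(z_{aj})$. It is Cohen--Macaulay of dimension $n+3$. The initial forms \eqref{EqInitial} span the same space as
\[
2p-(L_0-L_n),\qquad2X+(L_0+L_n),\qquad z_{0j}-z_{1,j+1}\quad(1\leq j<n).
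\]
Dividing by them eliminates $p$ and $X$ and turns $(z_{aj})$, up to the order of its rows, into a generic Hankel matrix. The quotient is thus the coordinate ring of the rational normal curve of degree $n$, through the substitution $c_j=b_0^{j-1}b_1^{n-j}$. It has dimension 2, so the $n+1$ initial forms are a regular sequence and the quotient is $\gr\I$. Since $\gr\I$ is a normal domain of dimension 2 generated by the $z_{aj}$, the ring $\I$ is a normal domain of dimension 2 and the $z_{aj}$ generate $\m$.

By lemma \ref{LemBasis}, the initial forms of $p$ and $X$ are a system of parameters of $\gr\I$, hence a regular sequence. The Hilbert series of $\gr\I$ is $(1+(n-1)t)/(1-t)^2$, so that of $\I/(p,X)$ is $1+(n-1)t$. It follows that $\I$ is finite over $\Lambda$, and free of rank $n$ because it is Cohen--Macaulay. The socle of $\I/(p,X)$ has dimension $n-1$, which gives the statement on the Gorenstein property.

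Let $Y$ be the blow-up of $\Spec\I$ at $\m$. Its exceptional divisor is $E\simeq\PP^1_{\F_p}$, and $\mathcal O(-E)|E=\mathcal O(n)$. As $E$ is a regular Cartier divisor containing all the closed points, $Y$ is regular. We have $H^1(E,\mathcal O(nm))=0$ for $m\geq0$, so Grothendieck's existence theorem gives $\Pic Y=\Pic E=\Z$. Therefore
\[
\Cl(\I)=\Pic(Y-E)=\Pic Y/\Z E=\Z/n\Z.
\]
On the chart where $z_{aj}$ generates $\m\mathcal O_Y$, the relation $z_{a'1}=z_{a1}z_{a'j}/z_{aj}$ shows that $z_{a1}$ generates $\bb\mathcal O_Y$. So $\bb\mathcal O_Y$ is invertible. The morphism $(z_{01}:z_{11}):Y\to\PP^1$ it defines equals $(z_{0j}:z_{1j})$ on that chart, and restricts on $E$ to the isomorphism $(b_0:b_1)$. Hence $\bb\mathcal O_Y$ has degree 1 on $E$ and $[\bb]$ is a generator.
\end{proof}

\section{Proofs of the two theorems}
\subsection{The Hida family}\label{SubFamily}
Let $K=\Frac(\I)$. In $R[1/z_{01}]$, the element $c_1$ has inverse $b_0/z_{01}$. By proposition \ref{PropPres}, conjugating the universal representation by $\operatorname{diag}(c_1,1)$ puts its entries in $\I[1/z_{01}]$. We obtain a representation
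\[
\rho:G_\Sigma\longrightarrow\GL_2(K)
\]
whose diagonal entries lie in $\I$, whose upper right entries generate $\bb$, and whose lower left entries generate the fractional ideal $\cc=z_{01}^{-1}(z_{01},\dots,z_{0n})$. As $\rho(\iota)=\operatorname{diag}(-1,1)$, we have
\begin{equation}\label{EqGMA}
\Ec:=\I[\rho(G_\Sigma)]=\mat{\I}{\bb}{\cc}{\I},\qquad\bb\cc=\m.
\end{equation}
In particular, $G_\Sigma$ acts continuously on the lattice $\bb e_1\oplus\I e_2$. Let $\p$ be a prime of height at most 1. The fibre $\rho_\p$ of this lattice at $\p$ has dimension 2, and it is absolutely irreducible since $\bb_\p\cc_\p=\I_\p$.

Conditions (ii)--(iv) are identities between elements of the group, eigenvalues in $\I$ and eigenprojectors which lie in $\Ec$ by Hensel's lemma. They therefore hold for $\rho$ and for each $\rho_\p$.

We use the following theorem of C.~Skinner and A.~Wiles (\cite[Introduction]{SW}). Let $\varrho$ be a continuous irreducible two-dimensional representation of $G_\Q$ over a finite extension of $\Q_p$, unramified outside finitely many primes. Assume that its semisimplified reduction is $\theta\oplus1$ with $\theta|D_p\neq1$, that $\varrho|I_p$ has a trivial quotient of dimension 1, and that $\det\varrho$ is odd and equal to $\epsilon^{\kappa-1}$ times a character of finite order, for an integer $\kappa\geq2$. Then $\varrho$ is attached to a newform.

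\begin{Prop}\label{PropModular}
There is a surjection of $\Lambda$-algebras $\h(N)\to\I$ defining a primitive Hida family $\Fc$ of tame level $N$ such that $\rho_\Fc\simeq\rho$.
\end{Prop}
\begin{proof}
Let $\kappa\geq4$ be congruent to $k$ modulo $p-1$. As $\I$ is finite and free over $\Lambda$, there is a prime $\p$ above $P_\kappa$. The determinant of $\rho_\p$ is $\epsilon^{\kappa-1}$, so $\rho_\p$ is attached to a newform $f_\p$ of weight $\kappa$ and trivial character.

We determine its level by local-global compatibility (\cite{Carayol,Saito}). Inertia at $q_j$ acts unipotently, and by (iv) the ratio of the eigenvalues of $\sigma_j$ is $q_j^{\pm1}$. If inertia acted trivially, these eigenvalues would have the same complex absolute value by purity (\cite{Deligne}). Hence the monodromy is non-zero, $q_j$ divides the level exactly once, and the $U_{q_j}$-eigenvalue of $f_\p$ is the image of $\delta_0$ if $j=0$ and of $\alpha_j$ otherwise. At $p$, the representation is ordinary with Hodge--Tate weights differing by more than 1, hence crystalline (\cite{PR}). So $f_\p$ has level $N$ and is ordinary, with unit root the image of $a_p=\eta(\sigma_p)\in\I$.

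The ordinary stabilizations of the $f_\p$ define a morphism of $\Lambda$-algebras $\h(N)\to\prod_\p\I/\p$. Since there are infinitely many $\p$, the ring $\I$ embeds in this product. The operators $T_r$ for $r\nmid Np$ go to $\tr\rho(\sigma_r)$, the operators $U_p$ and $U_{q_j}$ go to the elements of $\I$ just described, and the tame diamond operators go to constants. So the morphism has values in $\I$.

Its image is closed and thus contains all traces. It then contains the diagonal entries of $\rho$, which are $(\tr\rho(g)\mp\tr\rho(\iota g))/2$, and the products
\[
\rho_{12}(g)\rho_{21}(h)=\rho_{11}(gh)-\rho_{11}(g)\rho_{11}(h).
\]
Hence it contains the $z_{aj}$ and equals $\I$. The kernel is a minimal prime because $\I$ is a domain of dimension 2. The family is primitive because the $f_\p$ are new of level $N$.
\end{proof}

\subsection{Proof of theorem \ref{TheoLattice}}
The first assertion follows from propositions \ref{PropRing} and \ref{PropModular}.

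Let $T$ be a stable lattice. As $p$ is odd, $T=T^-\oplus T^+$, with $T^-=\mathfrak a_1e_1$ and $T^+=\mathfrak a_2e_2$ for fractional ideals $\mathfrak a_1$ and $\mathfrak a_2$. By \eqref{EqGMA}, we have $\bb\mathfrak a_2\subset\mathfrak a_1$ and $\cc\mathfrak a_1\subset\mathfrak a_2$. Since $\bb\cc=\m$, the ideals $\mathfrak a_1$ and $\bb\mathfrak a_2$ agree at all primes of height 1. Therefore
\begin{equation}\label{EqClass}
[T^-]-[T^+]=[\bb],
\end{equation}
which generates $\Cl(\I)$. If $T$ were free, its summands $T^\pm$ would be free and this class would vanish. This proves the second assertion.

For the third, we may replace $\I'$ by its normalization, which is local and finite over $\I$. The same argument shows that the divisor of $\bb\I'$ is principal. Taking the norm to $\I$ gives $[\Frac(\I'):K]\cdot[\bb]=0$, so $n$ divides the degree.\qed

\subsection{Proof of theorem \ref{TheoSelmer}}
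\subsubsection{Selmer groups}
Let $T$ be a stable lattice. Choose an element of $D_p$ on which $\chi\neq1$, and let $e\in\Ec$ be its eigenprojector onto the line of condition (ii). Put $F^+T=eT$. The idempotents $e$ and $(1-\iota)/2$ agree modulo the radical of $\Ec$, so they are conjugate in $\Ec$. Hence there are isomorphisms of $\I$-modules
\begin{equation}\label{EqFil}
F^+T\simeq T^-,\qquad T/F^+T\simeq T^+.
\end{equation}
Let $\Rc=\I[[\Gamma]]$, a normal domain of dimension 3. Let $\Tc=T\otimes_\I\Rc$, on which $g$ acts by $\rho(g)\otimes\omega^i(g)[g]^{-1}$, and let $F^+\Tc=F^+T\otimes_\I\Rc$. Put $\Ac=\Hom_{\mathrm{cont}}(\Tc,\mu_{p^\infty})$ and let $F^+\Ac$ be the annihilator of $F^+\Tc$.

\begin{Def}\label{DefSelmer}
The module $\Xc(T,i)$ is the Pontryagin dual of the kernel of
\[
H^1(G_\Sigma,\Ac)\longrightarrow H^1(I_p,\Ac/F^+\Ac)\oplus\bigoplus_{q\mid N}H^1(I_q,\Ac).
\]
\end{Def}

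For a finitely generated $\Rc$-module $\mathcal M$, let $[\mathcal M]\in\Cl(\Rc)$ be its determinant class (\cite[Chapter VII, \S4]{Bourbaki}). It is additive in exact sequences and vanishes on pseudo-null modules. For an ideal, it is the class of the reflexive hull. For a torsion module, it is the opposite of the class of the characteristic ideal.

\subsubsection{Local terms}
Let $q\mid N$ and let $\mathcal M_q=\Tc(-1)_{I_q}$. As an $\Rc$-module, it is $T_{I_q}\otimes_\I\Rc$. Since $\sigma_q$ has infinite order in $\Gamma$, the operator $\sigma_q-1$ is injective on $\mathcal M_q$; this is the vanishing of Iwasawa cohomology in degree 0. Its kernel is dual to $H^1_{\mathrm{ur}}(D_q,\Ac)$ and its cokernel is $H^2(D_q,\Tc)$. So the former group vanishes and
\begin{equation}\label{EqLocal}
[H^2(D_q,\Tc)]=[\mathcal M_q]-[\mathcal M_q]=0.
\end{equation}

At $p$, choose $\sigma_p$ acting trivially on $\mu_{p^\infty}$. It acts by $a_p^{-1}$ on $F^+\Tc(-1)$ and by $a_p$ on $(\Tc/F^+\Tc)(-1)$. We have $a_p\neq1$ because its classical specializations are Weil numbers of non-zero weight. As $I_p$ surjects onto $\Gamma$, the three modules
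\[
H^1_{\mathrm{ur}}(D_p,\Ac/F^+\Ac)^\vee,\qquad H^2(D_p,F^+\Tc),\qquad H^0(G_\Sigma,\Ac)^\vee
\]
are finitely generated over $\I$. They are killed by $(a_p-1)^2$, hence pseudo-null over $\Rc$.

In particular, $\Xc(T,i)$ is pseudo-isomorphic to the module $\Xc'$ obtained by replacing inertia groups by decomposition groups in definition \ref{DefSelmer}. Consider the Selmer complex
\[
C(\Tc)=\operatorname{Cone}\big(\RG(G_\Sigma,\Tc)\longrightarrow\RG(D_p,\Tc/F^+\Tc)\big)[-1].
\]
Global duality (\cite[Chapter 6]{Nekovar}) gives an exact sequence
\begin{multline}\label{EqPT}
0\to\Xc'\to H^2(C(\Tc))\to H^2(D_p,F^+\Tc)\oplus\bigoplus_{q\mid N}H^2(D_q,\Tc)\\
\to H^0(G_\Sigma,\Ac)^\vee\to H^3(C(\Tc))\to0.
\end{multline}
Thus $H^3(C(\Tc))$ is pseudo-null and, by \eqref{EqLocal}, $[\Xc(T,i)]=[H^2(C(\Tc))]$.

\subsubsection{The global computation}
We first check that $H^2(C(\Tc))$ is torsion. Let $\p$ be one of the primes in the proof of proposition \ref{PropModular}, let $\varpi\in\I$ be a uniformizer at $\p$, and put $\mathfrak P=\p\Rc$. Then $H^2(C(\Tc))_{\mathfrak P}/\varpi$ embeds in $H^2(C(\Tc/\varpi))_{\mathfrak P}$. By the analogue of \eqref{EqPT}, the latter is the generic fibre of the dual cyclotomic Selmer group of a twist of $f_\p$. It vanishes by the theorem of K.~Kato that the Selmer group over $\Q(\mu_{p^\infty})$ of an ordinary newform of level prime to $p$ is cotorsion (\cite[Theorem 17.4]{Kato}). By Nakayama's lemma, $H^2(C(\Tc))$ is torsion, and so is $\Xc(T,i)$.

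Next, in the Grothendieck group of finitely generated $\Rc$-modules,
\begin{equation}\label{EqEuler}
\sum_j(-1)^jH^j(C(\Tc))=\Tc/F^+\Tc-\Tc^{\iota=-1}.
\end{equation}
Indeed, let $\Ec'=\Ec\otimes_\I\Rc$, on which $G_\Sigma$ acts on the left through its action on $\Tc$. The complex $\RG(G_\Sigma,\Ec')$ is a perfect complex of right $\Ec'$-modules, and its derived tensor product with a finitely generated left module computes the cohomology of that module (compare \cite[1.6.5 and 2.1.3]{FK}). Its class in $K_0(\Ec')$ is determined by the Euler characteristics of the simple modules. By Tate's formula, it is the opposite of the class of $(1-\iota)\Ec'$. Tensoring with $\Tc$ gives the global term of \eqref{EqEuler}. The local term is obtained in the same way from the local Euler characteristic formula, since $D_p$ acts on $\Tc/F^+\Tc$ through a character with values in $\Rc^\times$.

The groups $H^0(G_\Sigma,\Tc)$ and $H^0(D_p,\Tc/F^+\Tc)$ vanish. So $H^0(C(\Tc))=0$ and $H^1(C(\Tc))$ embeds in $H^1(G_\Sigma,\Tc)$. Taking ranks in \eqref{EqEuler} shows that $H^1(C(\Tc))$ is torsion. On the other hand, a prime of height 1 of $\Rc$ lies above a prime of height at most 1 of $\I$, so the fibre of $\Tc$ there is irreducible by section \ref{SubFamily} and has no invariants. Hence $H^1(G_\Sigma,\Tc)$ has no torsion at such a prime, and $H^1(C(\Tc))$ is pseudo-null.

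Suppose now that $i$ is even, so that $\Tc^{\iota=-1}=T^-\otimes_\I\Rc$. By \eqref{EqEuler}, \eqref{EqFil} and \eqref{EqClass},
\[
[\Xc(T,i)]=[T^+\otimes_\I\Rc]-[T^-\otimes_\I\Rc]=-[\bb\Rc].
\]
The map $\Cl(\I)\to\Cl(\Rc)$ is injective because $\I\to\Rc$ is local and flat. The characteristic ideal of $\Xc(T,i)$ therefore has order $n$.\qed

\section{Extension of the coefficients}
The obstruction found above always disappears over a finite extension. This is a consequence of the known fact that the class groups in question are torsion (\cite{Artin,Gohner}), whose proof we recall.

\begin{Prop}\label{PropExtension}
For every Hida family $\Fc$, there is a normal domain $\I'$ finite over $\I$ such that $\rho_\Fc$ is conjugate to a representation into $\GL_2(\I')$. For the families constructed for theorem \ref{TheoLattice}, the least possible degree of $\I'$ is $n$.
\end{Prop}
\begin{proof}
Let $Y\to\Spec\I$ be a resolution of singularities (\cite{Lipman}) and let $Z$ be an effective exceptional divisor with $-Z$ ample. For large $m$, the map $\Pic Y\to\Pic(mZ)$ is injective, by Serre vanishing and the existence theorem. The residue field is finite, so only finitely many line bundles on $mZ$ have degree zero on every component. As the intersection matrix is negative definite, every class in $\Cl(\I)$ has a non-zero multiple which comes from a line bundle on $Y$ of degree zero on every component. Hence $\Cl(\I)$ is torsion.

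Let $T$ be a stable lattice, and view $T^\pm$ as fractional ideals. Choose $m\geq1$ and $x_\pm\in K^\times$ such that $m$ times the divisor of $T^\pm$ is the divisor of $x_\pm$. Let $\I'$ be the normalization of $\I$ in $K(x_+^{1/m},x_-^{1/m})$. The reflexive hull of $\I'T$ is stable and is the direct sum of two principal fractional ideals, so it is free.

For our families, take $T=\bb e_1\oplus\I e_2$, $m=n$ and $x_+=1$. The degree of $\I'$ is then at most $n$, hence equal to $n$ by theorem \ref{TheoLattice}.
\end{proof}

\paragraph{Remark:}Over this extension, the class computed in theorem \ref{TheoSelmer} becomes trivial. A main conjecture covering all Hida families must therefore allow an extension of the coefficients, or let the $p$-adic $L$-function lie in a reflexive module of rank 1 which need not be free.

\end{document}
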